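\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\numberwithin{equation}{section}

\def\pf{\noindent{\bf Proof. }}
\def\qed{\nopagebreak\hfill$\Box$\par\medskip}
\def\al{\alpha}
\def\w{\omega}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cx{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\co{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\bMgn{\overline{\mathcal M}_{g,n}}

\title{\bf A Short Proof of the Structure Theorem for the Gromov-Witten
Invariants of K\"ahler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Parker expressed the Gromov-Witten invariants of a K\"ahler surface
with $p_g>0$ and a smooth canonical divisor in terms of four kinds of
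universal series. We derive their theorem from one invariance lemma for open
surfaces carrying a holomorphic 2-form. The lemma is applied to paths of forms
that exist only near the canonical divisor. As a result, the proof needs no
deformation theory of elliptic surfaces, no logarithmic transformations and no
separate blowup formula.
\end{abstract}
\vskip.2in

A holomorphic 2-form $\al$ on a closed K\"ahler surface concentrates the
Gromov-Witten invariants along the zero divisor of $\al$. Lee and Parker
\cite{LP} showed that, when this divisor is smooth, each of its components
contributes a universal series. This paper gives a shorter proof of their
theorem.

The proof exploits the fact that the contribution of a component is unchanged
by deformations of $\al$ that are defined {\em only near that component}. Such
deformations can be written down even when $\al$ cannot be moved globally. For
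instance, near a fiber $x=0$ of an elliptic surface we have $\al=x^b\beta$,
where $\beta$ has only the zeros forced by the multiplicity of the fiber. The
path
\begin{equation}\label{split}
\al_s\ =\ (x-sc_1)\cdots(x-sc_b)\,\beta
\end{equation}
replaces the factor $x^b$ by $b$ simple zeros along regular fibers, whether the
original fiber is regular, singular or multiple. A rescaling then identifies
the contribution of any smooth component with that of its normal bundle.

The normal bundles that occur are {\em $r$-spin curves} $(D,N)$: here $D$ is a
smooth closed connected curve, $r\ge2$, and $N$ is a line bundle with an
isomorphism $N^r\cong K_D$. Section~\ref{sec4} attaches to each of them a
series $L(D,N)$ in variables $t,\lambda$, with coefficients in the groups
$H_*(\bMgn\times D^n;\Q)$, and shows that all $r$-spin curves of any one of the
following types have the same series.
\begin{equation}\label{types}
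\begin{array}{l|c|c|l}
\mbox{series} & r & \mbox{genus of }D & \quad N\\ \hline
L^0 & 2 & 0 & \co(-1)\\
L^1 & 2 & 1 & \mbox{trivial}\\
L^2_m & m & 1 & \mbox{of order exactly }m\ge2\\
L^3_{h,\pm} & 2 & h\ge2 & h^0(N)\mbox{ even }(+)\mbox{ or odd }(-)
\end{array}
\end{equation}
If a curve $D\subset X$ has normal bundle of one of these types, $L^i(t_D)$
denotes its series pushed forward to $X$, with $t$ replaced by the variable of
the class $[D]$. We write $GW_X$ for the GW series of $X$ and $GW^0_X$ for its
part in class $0$. As in \cite{LP}, a divisor is called {\em smooth} if its
support is a disjoint union of smooth curves; multiplicities are allowed.

\begin{theorem}[Structure Theorem \cite{LP}]\label{main}
Let $X$ be a closed K\"ahler surface with $p_g>0$ and minimal model $X'$.
Suppose that $X$ has a smooth canonical divisor $\sum E_i+D'$, where the $E_i$
are its exceptional curves. Then
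\begin{equation}\label{maineq}
GW_X\ =\ GW_X^0\ +\ \sum_i L^0(t_{E_i})\ +\ GW'_X,
\end{equation}
with the last term as follows.
\begin{enumerate}
\item If $X'$ is a K3 surface or a complex torus, then $GW'_X=0$.
\item If $\pi:X'\to C$ is properly elliptic, with regular fiber $F$ and
multiple fibers $m_kF_k$, then
$$
GW'_X\ =\ k_\pi\,L^1(t_F)\ +\ \sum_k L^2_{m_k}(t_{F_k}),
$$
where $k_\pi=\chi(\co_X)-2\chi(\co_C)$ and $t_{F_k}^{m_k}=t_F$.
\item If $X'$ is of general type and $D'$ has multiplicity one, then $D'$ has
genus $h=K_{X'}^2+1\ge2$, and $GW'_X$ is $L^3_{h,+}(t_{D'})$ or
$L^3_{h,-}(t_{D'})$ according as $\chi(\co_X)$ is even or odd.
\end{enumerate}
\end{theorem}

In \cite{LP}, case 2 is stated after $D'$ has been put into a normal form by
deforming the surface. We prove the formula without that normalization.

The main saving is in this case. The original argument reaches the normal form
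through theorems of Moishezon and Seiler and an analysis of base points. It
then treats repeated fibers by comparison with the surfaces $E(n)$, and
multiple fibers by comparison with logarithmic transforms of a K3 surface. Here
the path (\ref{split}) and the rescaling replace all of these steps. The same
rescaling covers exceptional curves, for which \cite{LP} uses the symplectic
neighborhood theorem and a comparison of moduli spaces under blowup. A second
proof in the general type case was given by Kiem and Li \cite{KL}. It depends
on their theory of virtual cycles localized by cosections, which is not needed
here.

Several ingredients come from this earlier work, and we include their proofs.
Lemma~\ref{loc} is a version of the image localization of Lee \cite{L} and
Lee-Parker, and local invariants were introduced in \cite{LP}. Our rescaling is
the smooth form of the deformation to the normal cone, which is used in both
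\cite{LP} and \cite{KL}. The appeal to connectedness of the space of spin
curves follows \cite{LP}, and the parity computation in Section~\ref{sec7} is
that of Maulik-Pandharipande \cite[Lemma 1]{MP} and \cite[Lemma 7.3]{LP}. The
idea of deforming only the germ of a canonical divisor is mentioned, for
surfaces of general type, in the introduction of \cite{KL}.

Sections~\ref{sec1}--\ref{sec3} establish the invariance lemma,
Section~\ref{sec4} treats smooth components, and
Sections~\ref{sec5}--\ref{sec7} deduce the three cases of the theorem.

\section{Conventions on GW invariants}\label{sec1}

We use the Ruan-Tian construction \cite{RT}, which applies to symplectic
four-manifolds $(M,\w)$ because they are semipositive. Fix $g,n$ with
$2g+n\ge3$. For an $\w$-tame almost complex structure $J$ and a perturbation
term $\nu$, a {\em $(J,\nu)$-map} is a stable solution of
$\overline\partial_Jf=\nu$ on a connected nodal curve of genus $g$ with $n$
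marked points. We need two standard facts.
\begin{description}
\item[Compactness.] If $(J_k,\nu_k)\to(J,\nu)$ smoothly, a sequence of
$(J_k,\nu_k)$-maps with bounded $\w$-area and images in a fixed compact set has
a subsequence converging to a $(J,\nu)$-map. The images converge, and the
homology classes are eventually that of the limit.
\item[Cobordism.] For generic $(J,\nu)$, stabilization and evaluation on the
$(J,\nu)$-maps of class $A$ define a rational pseudocycle in
$\bMgn\times M^n$. A generic path of pairs $(J,\nu)$ gives a cobordism between
such pseudocycles.
\end{description}
In the second fact, closedness of $M$ serves only to keep the images in a
compact set. When $M$ is open we will check this condition directly.

For a closed surface $X$ the resulting classes
$GW_{g,n}(X,A)\in H_*(\bMgn\times X^n;\Q)$ form the series
\begin{equation}\label{series}
GW_X\ =\ \sum_{A,g,n}\frac1{n!}\,GW_{g,n}(X,A)\,t_A\,\lambda^{2g-2},
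\qquad t_At_B=t_{A+B}.
\end{equation}
The terms with $A\ne0$ and $2g+n<3$ are obtained from the others by the divisor
equation, using the K\"ahler class for $X$ and the point class of $D$ for
$L(D,N)$. These conventions are compatible, since a K\"ahler class restricts to
a positive multiple of the point class. We therefore assume $2g+n\ge3$
throughout.

\section{Localization by a holomorphic 2-form}\label{sec2}

Let $U$ be a complex surface, not necessarily compact, with complex structure
$I$ and a Hermitian metric $\langle\ ,\ \rangle$. Let $\al$ be a holomorphic
2-form with zero set $Z$. Its real part $\eta$ is closed. We will tilt $I$ so
that it is tamed by $\eta$ away from $Z$.

Define $Q$ by $\langle Qu,v\rangle=\eta(u,v)$. At each point there is a unitary
coframe in which $\al=\kappa\,dz_1\wedge dz_2$ with $\kappa\ge0$, so that
$\eta=\kappa\,(dx_1\wedge dx_2-dy_1\wedge dy_2)$. From this expression,
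$$
QI=-IQ,\qquad Q^2=-\kappa^2,\qquad |Qv|=\kappa|v|,\qquad
\langle Qv,Iv\rangle=0 .
$$
Hence
\begin{equation}\label{J}
J\ =\ \frac{I+Q}{\sqrt{1+\kappa^2}}
\end{equation}
is a smooth almost complex structure. It equals $I$ along $Z$ and satisfies
\begin{equation}\label{tame}
\langle Iv,Jv\rangle=\frac{|v|^2}{\sqrt{1+\kappa^2}},\qquad
\eta(v,Jv)=\frac{\kappa^2|v|^2}{\sqrt{1+\kappa^2}}.
\end{equation}

\begin{lemma}\label{loc}
Let $f:\Sigma\to U$ be a nonconstant $J$-holomorphic map from a closed
connected nodal curve. If $\int_\Sigma f^*\al=0$, then $f(\Sigma)\subset Z$.
\end{lemma}

\pf By (\ref{tame}), $f^*\eta$ is nonnegative, and is positive wherever
$f\notin Z$ and $df\neq0$. Its integral is zero, so $f$ is locally constant on
$f^{-1}(U\setminus Z)$. For $p\notin Z$ the set $f^{-1}(p)$ is then open and
closed, and hence empty. \qed

\section{Local invariants and the Invariance Lemma}\label{sec3}

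Lemma~\ref{loc} lets us count curves in an open surface, provided that $Z$ is
compact and areas can be measured near it.

\begin{defn}
The pair $(U,\al)$ is {\em admissible} if $Z$ is compact and some closed real
2-form $\w$ on $U$ satisfies $\w(v,Iv)>0$ for all nonzero $v\in TU|_Z$.
\end{defn}

Let $(U,\al)$ be admissible. Fix $g,n$ and a nonzero $A\in H_2(U;\Z)$ with
$\int_A\al=0$. Since $J=I$ along $Z$, there is a relatively compact open set
$V\supset Z$ such that $\w$ tames $J$ on $\overline V$. We claim:
\begin{itemize}
\item[$(*)$] For each open $W\supset Z$ there is a neighborhood $\cN$ of
$(J,0)$, in the $C^\infty$ topology over $\overline V$, such that for
$(J',\nu)\in\cN$ every $(J',\nu)$-map of class $A$ with image in $\overline V$
has image in $W$.
\end{itemize}
All these maps have area $\w(A)$. If $(*)$ failed, compactness would therefore
give a $J$-holomorphic map of class $A$ meeting $\overline V\setminus W$,
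contrary to Lemma~\ref{loc}.

Choose $W$ with $\overline W\subset V$. Take $\cN$ open, path-connected, and so
small that $\w$ tames each of its $J'$ on $\overline V$. For pairs in $\cN$,
the maps into $V$ of class $A$ stay in the compact set $\overline W$. By the
cobordism property, all generic pairs in $\cN$ define the same class in
$H_*(\bMgn\times U^n;\Q)$. This class does not depend on $\w$, which does not
appear in the equation. It does not depend on $V$ either: given two choices,
take $W$ inside both. Summing as in (\ref{series}) over $g$, $n$ and the
nonzero $A$ with $\int_A\al=0$ gives a series
$$
GW(U,\al).
$$
We omit pushforwards by inclusions from the notation.

\begin{lemma}[Invariance Lemma]\label{inv}
The series $GW(U,\al)$ is independent of the metric and has the following
properties.
\begin{enumerate}
\item[(a)] If $X$ is closed and K\"ahler, then $GW(X,\al)=GW_X-GW^0_X$.
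\item[(b)] If finitely many disjoint open sets $U_j\subset U$ cover $Z$, then
$GW(U,\al)=\sum_jGW(U_j,\al)$. In particular $GW(U,\al)=0$ if $Z$ is empty.
\item[(c)] Let $(I_s,\al_s)$, $0\le s\le1$, be a smooth path of admissible
structures on a fixed manifold $U$. If the $\al_s$ are exact and their zero
sets lie in one compact set, then $GW(U,\al_s)$ is independent of $s$.
\end{enumerate}
\end{lemma}

\pf We begin with (c). A smooth path of Hermitian metrics gives a smooth path
$J_s$. Fix $g,n$ and $A\ne0$; exactness gives $\int_A\al_s=0$ for all $s$.
Choose $\w$, $V$ and $\cN$ as above for one parameter $s_0$. For $s$ near
$s_0$, the zero set of $\al_s$ lies in $V$ and $(J_s,0)$ lies in $\cN$. Thus
$\w$ and $V$ are also valid choices for $s$, and a generic pair close enough to
$(J_s,0)$ computes the class for both parameters. The class is therefore
locally constant in $s$, and so constant. The same argument, with $(I,\al)$
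fixed and a linear path of metrics, shows independence of the metric.

For (a), use the K\"ahler metric. By (\ref{tame}) the K\"ahler form tames $J$
everywhere, so we may take $V=X$. This gives the usual invariant of each $A\ne0$
with $\int_A\al=0$. A class with $\int_A\al\ne0$ has no $I$-holomorphic
representative, so its usual invariant vanishes by compactness.

For (b), take $V\subset\bigcup U_j$. The domains are connected, so each map of
class $A$ lies in exactly one $U_j$, where it represents a lift of $A$. By
compactness only finitely many lifts occur, and sorting the maps by $j$ and by
lift gives the formula. No term on the right is pushed to the class $0$,
because nonconstant holomorphic maps into $Z$ have positive $\w$-area. \qed

\section{Smooth components and the universal series}\label{sec4}

Let $(D,N)$ be an $r$-spin curve. In a local coordinate $z$ on $D$ and a linear
fiber coordinate $u$, the $r$-th power map $N\to K_D$ is
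$(z,u)\mapsto a(z)u^r\,dz$ with $a$ nowhere zero. This expression is a global
holomorphic 1-form on the total space $N$, and we set
\begin{equation}\label{model}
\al_N\ =\ \tfrac1r\,d\big(a(z)u^r\,dz\big)\ =\ a(z)\,u^{r-1}\,du\wedge dz .
\end{equation}
Its zero set is $D$. The pair $(N,\al_N)$ is admissible: for $\w$, add the
pullback of an area form on $D$ to $i\partial\overline\partial\rho$, where
$\rho$ is the squared norm of a Hermitian metric on $N$. Since $N$ retracts
onto $D$, we can define
$$
L(D,N)\ =\ GW(N,\al_N),
$$
a series in $t=t_{[D]}$ and $\lambda$ with coefficients in the groups
$H_*(\bMgn\times D^n;\Q)$.

\begin{lemma}\label{rescale}
Let $(U,\al)$ be admissible, and suppose that the divisor of $\al$ is $(r-1)D$
with $r\ge2$ and $D$ smooth and connected. Then the normal bundle $N$ makes
$(D,N)$ an $r$-spin curve, and $GW(U,\al)=L(D,N)$.
\end{lemma}

\pf Let $\varphi:N\to U$ be a smooth tubular neighborhood, that is, an open
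embedding inducing the identity on $D$ and on its normal bundle. For $0<s\le1$
put $\varphi_s(\xi)=\varphi(s\xi)$ and
$$
I_s=\varphi_s^*I,\qquad \al_s=s^{-r}\varphi_s^*\al .
$$
These are admissible structures on the manifold $N$, with zero set $D$.

To extend them to $s=0$, take holomorphic coordinates $(z,w)$ on $U$ with
$D=\{w=0\}$, and let $(z,u)$ be the induced coordinates on $N$. Write
$\al=a(z,w)\,w^{r-1}dw\wedge dz$ with $a$ nowhere zero. Near any point of $N$
over this chart, and for small $s>0$, the functions
$$
z_s=z\circ\varphi_s,\qquad w_s=s^{-1}\,w\circ\varphi_s
$$
are $I_s$-holomorphic coordinates. Now $w\circ\varphi$ vanishes on $D$ and has
fiber derivative $u$ there. By Taylor's theorem, $(z_s,w_s)$ extends smoothly
to $s=0$ with value $(z,u)$. Hence $I_s$ extends smoothly, and $I_0$ is the
complex structure of the line bundle $N$. Likewise
$$
\al_s\ =\ a(z_s,sw_s)\,w_s^{r-1}\,dw_s\wedge dz_s
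$$
extends smoothly, with $\al_0=a(z,0)\,u^{r-1}du\wedge dz$. Contracting $\al_0$
with the Euler field $u\,\partial_u$ gives $a(z,0)u^r\,dz$, which is therefore
a globally defined isomorphism $N^r\cong K_D$. For this isomorphism
$\al_0=\al_N$.

Each $\al_s$ is exact, because it is closed and vanishes on the deformation
retract $D$. Parts (c) and (b) of Lemma~\ref{inv} now give
$L(D,N)=GW(\varphi(N),\al)=GW(U,\al)$. \qed

For the next lemma we use a classical fact (\cite{A}, \cite{C}): the moduli
space of smooth 2-spin curves with given genus and given parity of $h^0(N)$ is
connected.

\begin{lemma}\label{univ}
The series $L(D,N)$ is constant along smooth paths of $r$-spin curves, the
curves being identified by a trivialization of the path. Any two $r$-spin
curves of the same type in (\ref{types}) are joined by such a path.
\end{lemma}

\pf After the curves and line bundles of a path are smoothly trivialized, the
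forms (\ref{model}) are exact forms on a fixed manifold with a fixed zero set.
So Lemma~\ref{inv}(c) gives the first statement.

For the second we may ignore the isomorphism $N^r\cong K_D$, which is unique up
to the connected group $\cx^*$. In genus $0$ the pair $(D,N)$ is unique, and in
genus $h\ge2$ the classical fact applies. In genus one, a line bundle of order
$m\ge1$ on $\cx/\Lambda$ is the flat bundle of a surjective character
$\Lambda\to\Z/m$. The group $SL_2(\Z)$ is transitive on the elements of order
$m$ in $(\Z/m)^2$. We may thus assume that $\Lambda=\Z+\tau\Z$ with
${\rm Im}\,\tau>0$, and that the character sends $1\mapsto1$ and
$\tau\mapsto0$. The only remaining parameter is $\tau$, and the upper
half-plane is connected. \qed

This defines the universal series $L^0$, $L^1$, $L^2_m$ and $L^3_{h,\pm}$.

\section{Exceptional curves}\label{sec5}

Let $X$ be as in Theorem~\ref{main}, and let $\al$ be a holomorphic 2-form with
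the given smooth divisor. It is the pullback of a form $\al'$ under the
blowdown $\sigma:X\to X'$, so it vanishes on every positive-dimensional fiber
of $\sigma$. Such a fiber is connected, so by smoothness it is a single curve
$E_i$ that meets no other component of the divisor. Consequently,
\begin{equation}\label{blowup}
\mbox{$X$ is the blowup of $X'$ at distinct points where $\al'\ne0$.}
\end{equation}
Thus $\al$ vanishes to first order on each $E_i$, and $\sigma$ identifies $D'$
with the divisor of $\al'$. Put
$$
GW'_X\ =\ GW\big(X\setminus{\textstyle\bigcup}E_i,\ \al\big).
$$
Apply Lemma~\ref{inv}(a) and (b) to disjoint neighborhoods of $D'$ and of the
$E_i$. By Lemma~\ref{rescale} each $E_i$ contributes $L^0(t_{E_i})$, which
proves (\ref{maineq}). If $X'$ is a K3 surface or a torus, then $D'$ is empty
and $GW'_X=0$. This is case 1 of the theorem.

In the remaining cases we regard $X\setminus\bigcup E_i$ as an open subset of
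$X'$, and use $\chi(\co_X)=\chi(\co_{X'})$.

\section{Properly elliptic surfaces}\label{sec6}

Let $\pi:X'\to C$ be minimal and properly elliptic, with multiple fibers
$m_kF_k$. We use three textbook facts (\cite{BHPV}, Sections V.12, III.8 and
I.8).
\begin{itemize}
\item Kodaira's formula: $K_{X'}=\pi^*M\otimes\co\big(\sum(m_k-1)F_k\big)$ for
a line bundle $M$ of degree $k_\pi$ on $C$.
\item The normal bundle $\co_{F_k}(F_k)$ has order exactly $m_k$.
\item The inclusion of a fiber into the preimage of a small disk is a homotopy
equivalence.
\end{itemize}
A meromorphic function with poles only along fibers is pulled back from the
base, so its order along $F_k$ is divisible by $m_k$. Hence
$\pi_*\co\big(\sum(m_k-1)F_k\big)=\co_C$, and Kodaira's formula gives
\begin{equation}\label{kod}
D'\ =\ \pi^*B+\sum_k(m_k-1)F_k,\qquad B\ge0,\quad\deg B=k_\pi .
\end{equation}
In particular, the $F_k$ are smooth if $D'$ is. The next proposition therefore
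contains case 2 of Theorem~\ref{main}. It allows $B$ to be any divisor as in
(\ref{kod}).

\begin{prop}\label{ell}
Assume (\ref{blowup}) and that the curves $F_k$ are smooth. Then
$$
GW'_X\ =\ k_\pi\,L^1(t_F)+\sum_kL^2_{m_k}(t_{F_k}).
$$
\end{prop}

\pf By (\ref{kod}), the support of $D'$ is the union of the fibers over a
finite set of points $p$. Around these points choose small disjoint disks,
containing no other critical values of $\pi$, whose preimages $U_p$ avoid the
centers of the blowup. Then $GW'_X=\sum_pGW(U_p,\al)$ by Lemma~\ref{inv}(b).
The group $H_2(U_p)$ is generated by the components of the central fiber, so
every holomorphic 2-form on $U_p$ has zero periods and is exact.

Fix $p$ and a coordinate $x$ centered at $p$ that identifies its disk with
$\{|x|<1\}$. Let $b\ge0$ be the multiplicity of $p$ in $B$. By (\ref{kod}),
$\al=x^b\beta$ on $U_p$, where $\beta$ has divisor $(m_k-1)F_k$ if $p=\pi(F_k)$
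and has no zeros otherwise. Choose distinct nonzero points $c_1,\dots,c_b$ of
the disk and let
$$
\al_s=(x-sc_1)\cdots(x-sc_b)\,\beta,\qquad0\le s\le1 .
$$
The zeros of these forms lie in one compact subset of the K\"ahler surface
$U_p$. So Lemma~\ref{inv}(c) gives $GW(U_p,\al)=GW(U_p,\al_1)$.

The divisor of $\al_1$ consists of $b$ distinct regular fibers with
multiplicity one, together with $(m_k-1)F_k$ if $p=\pi(F_k)$. Regular fibers
have trivial normal bundle, and that of $F_k$ has order $m_k$. By
Lemmas~\ref{inv}(b) and \ref{rescale}, each of these regular fibers $F$
contributes $L^1(t_F)$, and $F_k$ contributes $L^2_{m_k}(t_{F_k})$.

Any two regular fibers that avoid the centers are joined by a path of such
fibers. This is a path of 2-spin curves together with a homotopy of their
inclusions into $X$, so by Lemma~\ref{univ} the series $L^1(t_F)$ does not
depend on $F$. Summing over $p$ gives $\deg B=k_\pi$ copies of it. \qed

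\begin{rem}
The formula extends to properly elliptic K\"ahler surfaces with $p_g>0$ that
have no smooth canonical divisor. Condition (\ref{blowup}) is achieved by
moving the centers of the blowups. By a theorem of Moishezon
(\cite[p.~113]{FM}), $X'$ can be deformed through elliptic surfaces to one
whose multiple fibers have smooth reduction. These deformations preserve
$k_\pi$, the $m_k$ and the GW invariants, and Proposition~\ref{ell} applies to
the result. This remark is not needed for Theorem~\ref{main}.
\end{rem}

\begin{rem}
Our universal series agree with those of \cite{LP}. There $L^0$, $L^1$ and
$L^3_{h,\pm}$ are defined on the same total spaces $N$, using the almost
complex structure $\big((1-\kappa^2)I+2Q\big)/(1+\kappa^2)$. Near $D$ this is
(\ref{J}) for the metric $\frac12(1-\kappa^2)\langle\ ,\ \rangle$. The series
$L^2_m$ is defined there by the invariants, in nonzero classes, of an elliptic
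surface with $k_\pi=0$ and one multiple fiber, which is smooth of multiplicity
$m$. By Lemmas~\ref{inv}(a) and \ref{rescale}, these are the pushforward of our
$L^2_m$.
\end{rem}

\section{Surfaces of general type}\label{sec7}

Finally, let $X'$ be of general type, with canonical bundle $K$, and let $D'$
be smooth of multiplicity one. On a minimal surface of general type $K^2>0$ and
every canonical divisor is connected (\cite{BHPV}, Chapter VII). By adjunction,
$D'$ has genus $h=K^2+1\ge2$. Its normal bundle is $N=K|_{D'}$, and
Lemma~\ref{rescale} with $r=2$ gives $GW'_X=L^3_{h,\pm}(t_{D'})$, where the sign
is the parity of $h^0(N)$. It remains to find that parity.

\begin{lemma}
$h^0(N)\equiv\chi(\co_{X'})\pmod2$.
\end{lemma}

\pf Multiplication by $\al'$ gives an exact sequence
$0\to\co_{X'}\to K\to N\to0$. Let $q=h^1(\co_{X'})$, and let $\ell$ be the rank
of the induced map $H^1(\co_{X'})\to H^1(K)$. The cohomology sequence gives
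$$
h^0(N)\ =\ (p_g-1)+(q-\ell).
$$
By Serre duality, $\ell$ is the rank of the bilinear form
$(\gamma,\delta)\mapsto\int_{X'}\al'\wedge\gamma\wedge\delta$ on
$H^{0,1}(X')$. This form is skew-symmetric, so $\ell$ is even. Therefore
$h^0(N)\equiv1-q+p_g=\chi(\co_{X'})$ modulo 2. \qed

This proves case 3 and completes the proof of Theorem~\ref{main}.

\end{document}
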